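\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.5em}{}[.\mbox{\ }]
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\VERT}{\vert\kern-0.3ex\vert\kern-0.3ex\vert}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dt}{\mathrm{d}_t}

\begin{document}
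\title{\bf A Contraction Argument for Plasma--Vacuum Interfaces with Surface Tension in Ideal Compressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Abstract}:\quad
We give a short proof of the theorem of Trakhinin and Wang [\textit{SIAM J.~Math.~Anal.} 54(6): 5888--5921, 2022] on local existence and uniqueness for the plasma--vacuum interface problem with surface tension in three-dimensional ideal compressible magnetohydrodynamics (MHD). Their proof uses a Nash--Moser iteration. We freeze the coefficients and apply Banach's fixed point theorem. This is possible because the total pressure and the normal velocity have square integrable traces in the region where the time frequency dominates the tangential one. Surface tension converts this fact into more regularity of the interface than the energy provides. The vacuum magnetic field then becomes a source term, and neither good unknowns nor tame estimates are needed.

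\vspace{2mm}
\noindent{\bf Keywords}:\quad Ideal compressible MHD, plasma--vacuum interface, surface tension, trace regularity, Picard iteration

\vspace{2mm}
\noindent{\bf Mathematics Subject Classification (2020)}:\quad 76W05, 35L50, 35R35

\tableofcontents
}

\section{Introduction}

We consider an ideal plasma and a vacuum that share the slab $(-1,1)\times\T^2$ and meet along an unknown graph $\Sigma(t)=\{x_1=\varphi(t,x')\}$, where $x'=(x_2,x_3)$. Above the graph, the pressure $p$, velocity $v$, magnetic field $H$, and entropy $S$ obey
\begin{equation}\label{MHD}
\begin{gathered}
\dt\rho+\rho\nabla\cdot v=0,\qquad \rho\,\dt v-(H\cdot\nabla)H+\nabla q=0,\\
\dt H-(H\cdot\nabla)v+H\nabla\cdot v=0,\qquad \dt S=0.
\end{gathered}
\end{equation}
Here $\dt=\p_t+v\cdot\nabla$, the density is $\rho=\rho(p,S)$, and $q=p+\frac12|H|^2$. Below the graph, the vacuum magnetic field satisfies
\begin{equation}\label{preM}
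\nabla\times h=0,\qquad \nabla\cdot h=0.
\end{equation}
Put $\nabla'=(\p_2,\p_3)$, $N=(1,-\nabla'\varphi)$, and $\Sigma^\pm=\{\pm1\}\times\T^2$. The boundary conditions are
\begin{equation}\label{BC}
\begin{gathered}
\p_t\varphi=v\cdot N,\qquad q-\tfrac12|h|^2=\mathfrak{s}\,\nabla'\cdot\frac{\nabla'\varphi}{|N|},\qquad h\cdot N=0\qquad\text{on }\Sigma(t),\\
v_1=0\quad\text{on }\Sigma^+,\qquad h\times\mathbf{e}_1=\bm{j}_{\rm c}\quad\text{on }\Sigma^-,
\end{gathered}
\end{equation}
with a constant surface tension $\mathfrak{s}>0$ and a prescribed surface current $\bm{j}_{\rm c}$. Initially, $H$ is divergence free and tangent to the boundary of the plasma.

For $\mathfrak{s}=0$, {\sc Secchi--Trakhinin} \cite{ST14} solved this problem when $H$ and $h$ are nowhere collinear on the interface. {\sc Trakhinin--Wang} treated the case $h=0$, first under a Taylor sign condition \cite{TW21} and then with surface tension \cite{TW22a}. In \cite{TW22} they proved that for $\mathfrak{s}>0$ and general $h$ no stability condition is required. This is the theorem that we reprove. Their argument linearizes the coupled hyperbolic--elliptic system in Alinhac's good unknowns, solves a regularization of it by duality, derives tame estimates, and runs a Nash--Moser scheme with modified states.

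Nash--Moser iteration has been avoided in neighbouring problems. For the compressible Euler equations with surface tension, see {\sc Coutand et al.}~\cite{CHS13} and {\sc Stevens} \cite{St16}. {\sc Lindblad--Zhang} \cite{LZ23} obtained estimates without loss for compressible MHD with $h=0$ and $\mathfrak{s}=0$. The closest work of this kind is that of {\sc Zhang} \cite{Z23} on current-vortex sheets with surface tension, where there is no vacuum field. There, Picard iteration solves a nonlinear approximate problem with extra terms in the pressure balance, and these terms are removed by uniform nonlinear energy estimates.

We show that Picard iteration converges for \eqref{MHD}--\eqref{BC} without any nonlinear regularization. The energy of order $k$ controls $\nabla'\varphi$ in the space-time Sobolev space $H^k$. To freeze the coefficients one needs more, namely
\begin{equation}\label{gain}
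\p_t\varphi\in H^k,\qquad \nabla'\varphi\in H^{k+1/2}.
\end{equation}
Let $(\tau,\eta)$ be dual to $(t,x')$. Where $|\tau|\lesssim|\eta|$, property \eqref{gain} follows from the usual trace theorem for $q$ and the ellipticity of the mean curvature. Where $|\tau|\gg|\eta|$, the tangential part of a symmetric hyperbolic operator is a positive operator times $\p_t$. An energy identity in the variable $x_1$ then shows that the traces of $q$ and $v\cdot N$ lose no regularity (Lemma \ref{lem:trace}), and \eqref{gain} follows again. The same lemma allows boundary sources with $k$ derivatives and a further half derivative in $x'$. Since $\frac12|h|^2$ is an operator of order one in $\varphi$, it is such a source. Hence the vacuum does not appear in our linear problem, and no cancellation between the two sides of the interface has to be found.

Lemma \ref{lem:trace} is a form of the hidden regularity of traces that is familiar for wave equations \cite{Sy83,LLT86,Ta98}; see {\sc Eller} \cite{E12} for related results on symmetric systems. The other devices are borrowed. The anisotropic spaces and the treatment of normal derivatives come from {\sc Chen} \cite{C07} and {\sc Secchi} \cite{Se96}, and the noncharacteristic approximation is in the spirit of {\sc Schochet} \cite{Sc86}. The smoothing change of variables in the vacuum is taken from water wave theory \cite{L05,ABZ14}. We reduce to zero initial data as in \cite{CS08,ST14,TW22}. The transport equation for $H\cdot N$ is in {\sc Trakhinin} \cite{T09}, and corrections that restore the boundary constraints along an iteration appear in \cite{T09,Z23}. We prove what we use of all these. Apart from textbook facts on Sobolev spaces and elliptic equations, the only result quoted is the classical existence theorem for linear symmetric hyperbolic systems with smooth coefficients and noncharacteristic boundary (Theorem \ref{thm:RM}).

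Section \ref{sec:main} states the theorem and fixes the function spaces. Section \ref{sec:linear} solves the linear problem with frozen coefficients. Section \ref{sec:nonlinear} contains the fixed point argument and the proof of uniqueness.

\section{Main Result}\label{sec:main}

\subsection{Nonlinear problem}
The equation of state is smooth, with $\rho_p>0$ whenever $\rho_*<\rho<\rho^*$, where $\rho_*\geq0$. Let $\mathcal{O}\subset\R^8$ be the open set of states $U=(q,v,H,S)$ whose density lies in this range. Define symmetric matrices $A_0(U)$, $M$, and $E(n)$, for $n\in\R^3$, by their quadratic forms in $V=(\dot q,\dot v,\dot H,\dot S)$:
\begin{gather*}
A_0(U)V\cdot V=\frac{\rho_p}{\rho}(\dot q-H\cdot\dot H)^2+\rho|\dot v|^2+|\dot H|^2+\dot S^2,\\
MV\cdot V=-2\dot v\cdot\dot H,\qquad E(n)V\cdot V=2\dot q\,n\cdot\dot v .
\end{gather*}
Then $A_0>0$ on $\mathcal{O}$, and \eqref{MHD} is equivalent to $\sum_{i=0}^3A_i(U)\p_iU=0$, where $\p_0=\p_t$ and $A_i=v_iA_0+H_iM+E(\mathbf{e}_i)$ for $i=1,2,3$. We write $E=E(\mathbf{e}_1)$.

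We flatten the interface as in \cite{TW22}, by the map $x\mapsto(\Phi,x')$ with
\[
\Phi(t,x)=x_1+\chi(x_1)\varphi(t,x').
\]
Here $\chi\in C_0^\infty(-1,1)$ equals $1$ near $0$ and $\|\chi'\|_{L^\infty}<4/(3+\|\varphi_0\|_{L^\infty})$, so that $\p_1\Phi>0$ initially if $\|\varphi_0\|_{L^\infty}<1$. The plasma, vacuum, and interface become $\Omega^+=(0,1)\times\T^2$, $\Omega^-=(-1,0)\times\T^2$, and $\Sigma=\{0\}\times\T^2$. Set
\begin{gather}
N=(1,-\nabla'\Phi),\qquad w=v\cdot N-\p_t\Phi,\qquad b=H\cdot N,\notag\\
\cL(U,\varphi)=\p_1\Phi\sum_{i\neq1}A_i(U)\p_i+\big(E(N)+wA_0(U)+bM\big)\p_1.\label{L}
\end{gather}
The capillary term in \eqref{BC} equals $B(\nabla'\varphi):\nabla'^2\varphi$, where
\[
B(z)=\mathfrak{s}(1+|z|^2)^{-3/2}\big((1+|z|^2)I_2-z\otimes z\big)>0.
\]
With $\nabla^\Phi$ denoting the transformed gradient, the problem reads
\begin{subequations}\label{NP}
\begin{align}
&\cL(U,\varphi)U=0\quad\text{in }\Omega^+,\qquad w=0\quad\text{on }\p\Omega^+=\Sigma\cup\Sigma^+,\label{NPa}\\
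&q=B(\nabla'\varphi):\nabla'^2\varphi+\tfrac12|h|^2\quad\text{on }\Sigma,\label{NPb}\\
&\nabla^\Phi\times h=0,\ \ \nabla^\Phi\cdot h=0\ \text{ in }\Omega^-,\quad h\cdot N=0\ \text{ on }\Sigma,\quad h\times\mathbf{e}_1=\bm{j}_{\rm c}\ \text{ on }\Sigma^-,\label{NPc}\\
&(U,\varphi)|_{t=0}=(U_0,\varphi_0).
\end{align}
\end{subequations}
This is the fixed-boundary problem of \cite{TW22}, with the plasma equations multiplied by $\p_1\Phi$. Solutions are understood to satisfy $U\in\mathcal{O}$ and $\p_1\Phi>0$ up to the boundary. A surface current is understood to be tangential and conserved:
\begin{equation}\label{j}
\bm{j}_{\rm c}=(0,j_2,j_3),\qquad \p_2j_2+\p_3j_3=0.
\end{equation}
This is implicit in \cite{TW22}, since \eqref{NPc} has no solution otherwise.

\subsection{Main result}
Differentiating the plasma equations and the condition $w|_\Sigma=0$ in time determines recursively the values $U_{(\ell)}$ and $\varphi_{(\ell)}$ that $\p_t^\ell U$ and $\p_t^\ell\varphi$ must take at $t=0$. Differentiating \eqref{NPc} gives div-curl problems that determine the corresponding values $h_{(\ell)}$. The data are \emph{compatible up to order $m$} if these values satisfy the time derivatives of order $\ell\leq m$ of \eqref{NPb} and of $v_1|_{\Sigma^+}=0$.

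\begin{theorem}[Trakhinin--Wang \cite{TW22}]\label{thm:main}
Let $m\geq20$ be an integer, let $T_0>0$, and let $\bm{j}_{\rm c}\in H^{m+3/2}([0,T_0]\times\Sigma^-)$ be a surface current. Let $(U_0,\varphi_0)\in H^{m+3/2}(\Omega^+)\times H^{m+2}(\T^2)$ be compatible up to order $m$, with
\[
\|\varphi_0\|_{L^\infty}<1,\qquad \rho_*<\inf\rho(U_0)\leq\sup\rho(U_0)<\rho^*,
\]
and with $\nabla^\Phi\cdot H=0$ in $\Omega^+$ and $b=0$ on $\p\Omega^+$ at $t=0$. Then, for some $T>0$, problem \eqref{NP} has exactly one solution such that
\[
U\in H^{\lfloor(m-9)/2\rfloor}([0,T]\times\Omega^+),\quad h\in H^{m-9}([0,T]\times\Omega^-),\quad \varphi,\nabla'\varphi\in H^{m-9}([0,T]\times\T^2).
\]
\end{theorem}

The proof gives the better regularity $(U,h,\varphi)\in H_*^{m-4}\times H^{m-5}\times H^{m-3}$, with $H^s_*$ as defined next.

\subsection{Notation and function spaces}
Time runs over $\R$ unless an interval is indicated. We fix an even function $\theta\in C_0^\infty(-2,2)$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-1,1]$. Constants $C$ and those implied by $\lesssim$ never depend on the parameter $\gamma\geq1$.

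Let $\sigma=x_1(1-x_1)$. The letter $D$ stands for an operator $\sigma^j\p^\beta$, with $\beta=(\beta_0,\dots,\beta_3)$ and $0\leq j\leq\beta_1$. Its \emph{weight} is $\langle D\rangle=|\beta|+\beta_1-j$. Thus $\p_1$ has weight two, while $\p_t$, $\sigma\p_1$, $\p_2$, $\p_3$ have weight one. For an integer $s\geq0$ put
\[
\|u\|_{H^s_*}^2=\sum_{\langle D\rangle\leq s}\|Du\|_{L^2(\R\times\Omega^+)}^2,\qquad
\|u\|_s^2=\sum_{\langle D\rangle\leq s}\|e^{-\gamma t}Du\|_{L^2(\R\times\Omega^+)}^2 .
\]
Then $H^s\subset H^s_*\subset H^{\lfloor s/2\rfloor}$ and $\|Du\|_s\lesssim\|u\|_{s+\langle D\rangle}$.

We identify a function of $(\tau,\eta)$ with the Fourier multiplier in $(t,x')$ that it defines. Let $\lambda=(1+|\eta|^2)^{1/2}$ and $\mu=(\gamma^2+\tau^2+|\eta|^2)^{1/2}$. For functions on $\R\times\T^2$ and real $s\geq0$, $r$, put
\[
\|\psi\|_{H^{s,r}}=\|\lambda^r\psi\|_{H^s},\qquad |\psi|_{s,r}=\|\mu^s\lambda^r(e^{-\gamma t}\psi)\|_{L^2}.
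\]
For integer $s$, the norm $|\psi|_{s,r}$ is equivalent to $\sum_{|\beta|\leq s}|\p^\beta\psi|_{0,r}$. So for a function that vanishes for $t<0$, the weighted norms of integer order $s$ are bounded by the unweighted ones, and they tend to $0$ as $\gamma\to\infty$ if the latter are finite.

The following facts are standard ({\it cf.}~\cite{C07,OSY94,Se96}).

\begin{lemma}\label{lem:calc}
Let $k\geq7$ be an integer.
\begin{itemize}
\item[\rm(a)] $\gamma\|u\|_{s-1}\leq\|u\|_s$, \ $\|\theta(\gamma t)u\|_{H^s_*}\lesssim\|u\|_s$, \ and \ $\|\theta(\gamma t)\psi\|_{H^{s,r}}\lesssim|\psi|_{s,r}$.
\item[\rm(b)] $\sup_{x_1}|u(x_1)|_{s-1,0}\lesssim\|u\|_s$ for $s\geq2$, and $\|e^{-\gamma t}u\|_{L^\infty}\lesssim\|u\|_3$. The unweighted versions also hold.
\item[\rm(c)] For integers $s\geq5$, $\|au\|_s\lesssim\|a\|_{H^s_*}\|u\|_s$ and $|a\psi|_{s,1/2}\lesssim\|a\|_{H^{s,1/2}}|\psi|_{s,1/2}$. On a bounded time interval, composition with a smooth function is bounded and Lipschitz on bounded subsets of $H^s_*$ and of $H^{s,1/2}$.
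\item[\rm(d)] Let $\langle D\rangle\leq k$ and $0\leq i\leq3$. If $i=1$, assume that $a=0$ on $\R\times\p\Omega^+$. Then
\[
\|[D,a\p_i]u\|_0+\|a\p_iu\|_{k-1}\lesssim\|a\|_{H^k_*}\|u\|_k .
\]
On $\R\times\T^2$ we have $|[\p^\beta,a]\nabla'^2\psi|_{0,1/2}\lesssim\|a\|_{H^{k,1/2}}|\psi|_{k,3/2}$ for $|\beta|\leq k$.
\item[\rm(e)] For each $T$ there is a linear operator $\Pi_T$, bounded on $H^s_*$ for $2\leq s\leq k$ uniformly in $T$, such that $\Pi_Ta=0$ on $\R\times\p\Omega^+$. If $a=0$ on $(-\infty,T)\times\p\Omega^+$, then $\Pi_Ta=a$ for $t<T$.
\item[\rm(f)] $C_0^\infty(\R\times\overline{\Omega^+})$ is dense in $H^k_*$. A function with zero trace has approximations with zero trace.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first inequality is $\gamma\leq|\gamma+\mathrm{i}\tau|$. The others follow from Leibniz's rule for integer $s$, and by interpolation for real $s$.

(b) For a function $y$ on $(0,1)$ we have $\sup|y|^2\leq\int_0^1(2\mu^2|y|^2+\mu^{-2}|y'|^2)$. Apply this to the Fourier transform of $e^{-\gamma t}u$, multiply by $\mu^{2s-2}$, and integrate. Then use $H^2(\R\times\T^2)\subset L^\infty$.

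(c) $D(au)$ is a sum of terms $D'a\,D''u$ with $\langle D'\rangle+\langle D''\rangle=\langle D\rangle$, and weights add in the same way in the chain rule. At most one factor has weight above $s-3$, and the others are bounded by (b). On $\R\times\T^2$, the factors of order at most $s-3$ lie in $H^3\subset W^{1,\infty}$, so they are multipliers of $H^{1/2}(\T^2)$. The Lipschitz bound follows from the mean value formula.

(d) Consider a term $D'a\,D''\p_iu$ with $\langle D'\rangle\geq1$. The weights of its two factors add up to at most $k+2$, so one of them is at most $k-3$. Thus (b) suffices unless $\langle D''\p_i\rangle>k$, which forces $i=1$ and $\langle D'\rangle=1$. For $i=1$ and $\langle D'\rangle\leq1$, the function $D'a$ vanishes on the boundary, so $|D'a|\lesssim\sigma\|a\|_{H^6_*}$. The extra factor $\sigma$ lowers the weight of the other factor by one. This handles the exceptional terms, the term $a[D,\p_1]u$, and the terms $aD\p_1u$ with $\langle D\rangle\leq k-1$. In the last inequality, each term puts at most $k$ derivatives on $a$ and at most $k+1$ on $\psi$, two of the latter being spatial. Again one factor has order at most $k-3$.

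(e) Let $\nu=1+\tau^2+|\eta|^2$ and
\[
\Pi a=a-(1-x_1)e^{-x_1\nu}(a|_{x_1=0})-x_1e^{-(1-x_1)\nu}(a|_{x_1=1}).
\]
For $j\leq l$ we have $\|x_1^j\p_1^le^{-x_1\nu}\|_{L^2(0,1)}\lesssim\nu^{l-j-1/2}$. With (b), this shows that $\Pi$ is a bounded projection of $H^s_*$ onto the functions with zero trace, for every $s\geq2$. Let $\Pi_Ta$ be $\Pi$ applied to the extension of $a|_{t<T}$ by a reflection of order $k$ across $t=T$.

(f) As $r\uparrow1$, the functions $u(t,\frac12+r(x_1-\frac12),x')\in H^k$ converge to $u$ in $H^k_*$, because this substitution increases $\sigma$. Approximate them in $H^k$. For the second claim, apply $\Pi$ and cut off in time.
\end{proof}

\section{Linear Well-posedness}\label{sec:linear}

\subsection{Main theorem for the linear problem}
For $V=(V_1,\dots,V_8)$, with velocity part $\dot v=(V_2,V_3,V_4)$, consider
\begin{equation}\label{LP}
\left\{\begin{aligned}
&LV:=\sum_{i=0}^3\sA_i\p_iV+\sA_4V=f&&\text{in }\R\times\Omega^+,\\
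&\p_t\psi=\sN\cdot\dot v+g_1,\qquad V_1=\sB:\nabla'^2\psi+g_2\quad&&\text{on }\R\times\Sigma,\\
&V_2=0&&\text{on }\R\times\Sigma^+.
\end{aligned}\right.
\end{equation}
We assume that $\sA_0,\dots,\sA_3$ and $\sB$ are symmetric, that $\sN=(1,\sN')$, and that
\begin{equation}\label{adm}
\begin{gathered}
\sA_0\geq K^{-1}I_8,\qquad \sB\geq K^{-1}I_2,\qquad \sA_1|_\Sigma=E(\sN),\qquad \sA_1|_{\Sigma^+}=E,\\
\|(\sA_0-I_8,\sA_1-E,\sA_2,\sA_3,\sA_4)\|_{H^k_*}+\|(\sN',\sB-I_2)\|_{H^{k+1/2}(\R\times\T^2)}\leq K.
\end{gathered}
\end{equation}
Solutions are measured by
\[
\VERT(V,\psi)\VERT_s=\gamma^{1/2}\|V\|_s+|\psi|_{s+1,0}+|\psi|_{s+1/2,1}+\gamma^{1/4}|\psi|_{s,3/2},
\]
and the estimate to be proved is
\begin{equation}\label{est}
\VERT(V,\psi)\VERT_s\leq C\big(\gamma^{-1/2}\|f\|_s+|g|_{s,1/2}\big).
\end{equation}

\begin{theorem}\label{thm:linear}
Let $k\geq9$ be odd and assume \eqref{adm}. There are $C$ and $\gamma_0$, depending only on $k$ and $K$, such that the following hold for $\gamma\geq\gamma_0$.
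\begin{itemize}
\item[\rm(i)] Every solution of \eqref{LP} with $e^{-\gamma t}(V,\psi)\in H^1\times H^2$ satisfies \eqref{est} with $s=0$. In particular, solutions in this class are unique.
\item[\rm(ii)] If $f$ and $g$ vanish for $t<0$ and $\|f\|_k+|g|_{k,1/2}<\infty$, then \eqref{LP} has a solution that vanishes for $t<0$ and satisfies \eqref{est} with $s=k$.
\end{itemize}
\end{theorem}

In this section, constants depend only on $k$ and $K$ unless stated otherwise, and $\gamma$ is large in terms of them.

\subsection{Reformulation}
Extend $\sN'$ to a function in $H^{k+1}(\R\times\Omega^+)$ that vanishes on $\Sigma^+$. Define the matrix $J$ by $V=JW$, where $W=(V_1,\sN\cdot\dot v,V_3,\dots,V_8)$. Then $J^{\mathsf T}E(\sN)J=E$, and the first derivatives of $J$ lie in $H^k\subset H^k_*$. By Lemma \ref{lem:calc}(c), the operator $W\mapsto J^{\mathsf T}L(JW)$ satisfies \eqref{adm} with $\sN=\mathbf{e}_1$ and a larger $K$, and the norms of $V$ and $W$ are equivalent. We may therefore assume that $\sN=\mathbf{e}_1$.

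We prove the estimates for a family of problems that includes the approximations used for existence. Let $Q=\operatorname{diag}(0,0,1,\dots,1)$ and $0\leq\varepsilon\leq1$. Let $P$ be $0$, the identity, or the projection $P_n$ onto the Fourier modes $|\eta|\leq n$. Consider
\begin{equation}\label{Reg}
\left\{\begin{aligned}
&L_\varepsilon W:=LW-\varepsilon\sigma'(x_1)Q\p_1W=f&&\text{in }\R\times\Omega^+,\\
&\psi=P\psi,\quad \p_t\psi=P(W_2+g_1),\quad W_1=P(\sB:\nabla'^2\psi)+g_2\quad&&\text{on }\R\times\Sigma,\\
&W_2=0&&\text{on }\R\times\Sigma^+.
\end{aligned}\right.
\end{equation}
Problem \eqref{LP} is the case $\varepsilon=0$, $P=\mathrm{Id}$. The outward boundary matrix of $L_\varepsilon$ is $-E+\varepsilon Q$ on $\Sigma$ and $E+\varepsilon Q$ on $\Sigma^+$. Hence, whenever $e^{-\gamma t}W\in H^1$, integration by parts gives
\begin{equation}\label{energy}
K^{-1}\gamma\|W\|_0^2\leq C\gamma^{-1}\|L_\varepsilon W\|_0^2+2(W_1,W_2)_\Sigma-2(W_1,W_2)_{\Sigma^+},
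\end{equation}
where the inner products are taken with respect to $e^{-2\gamma t}\,\mathrm{d}t\,\mathrm{d}x'$.

\subsection{Trace estimate}
For a small $\delta>0$ put
\[
\kappa=1-\theta(\delta\tau/\lambda),\qquad \omega=\kappa+(\gamma/\mu)^{1/2}.
\]
With constants depending on $\delta$, we have
\begin{equation}\label{omega}
\lambda^{-1/2}\lesssim\omega\leq2,\qquad \mu+\mu^{1/2}\lambda+\gamma^{1/4}\lambda^{3/2}\lesssim\omega\,(\mu+\lambda^2).
\end{equation}
Indeed, $\mu\lesssim\gamma+\lambda$ where $\kappa<1$. So if $\kappa=1$ or $\lambda\leq\gamma$, then $\omega\gtrsim1$ and \eqref{omega} follows from Young's inequality. Otherwise $\mu\lesssim\lambda$ and $\omega\gtrsim(\gamma/\lambda)^{1/2}$, which also gives \eqref{omega}.

We need one commutator bound. If $\pi(\tau,\eta)$ is Lipschitz on $\R^3$, then
\begin{equation}\label{comm}
\|[\pi,a]\|_{L^2\to L^2}\lesssim\operatorname{Lip}(\pi)\,\|a\|_{H^3(\R\times\T^2)}.
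\end{equation}
On the Fourier side, the kernel of the commutator is at most $\operatorname{Lip}(\pi)|\zeta-\zeta'||\hat a(\zeta-\zeta')|$, and $\||\zeta|\hat a\|_{L^1}\lesssim\|a\|_{H^3}$, which proves \eqref{comm}. The gradients of $\kappa$ and $\omega$ are $O((1+|\tau|+|\eta|)^{-1})$, uniformly in $\gamma$. So \eqref{comm} applies to $\kappa\p_i$, $\kappa^2\p_i$, and $\omega\p_i$ for $i\neq1$. By Lemma \ref{lem:calc}(b), on each slice $x_1=\text{const}$ our coefficients are constants plus functions bounded in $H^3$.

The next lemma is the key step. It involves no boundary condition.

\begin{lemma}\label{lem:trace}
If $\delta=\delta(K)$ is small enough, then every $W$ with $e^{-\gamma t}W\in H^1$ satisfies
\[
\big\|\omega\big(e^{-\gamma t}(W_1,W_2)|_\Sigma\big)\big\|_{L^2}\lesssim\mathcal{E}:=\gamma^{1/2}\|W\|_0+\gamma^{-1/2}\|L_\varepsilon W\|_0 .
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R\times\T^2)$, with $x_1$ as a parameter. Put $Z=e^{-\gamma t}W$, $\sA=\sA_1-\varepsilon\sigma'Q$, and $Y=\sA Z$. At $x_1=0$ the first two components of $Y$ are $Z_2$ and $Z_1$, so it suffices to bound $\|\omega Y(0)\|$. We have
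\begin{equation}\label{Y}
\p_1Y+\sum_{i\neq1}\p_i(\sA_iZ)=F,\qquad \int_0^1\|Z\|\big(\gamma\|Z\|+\|F\|\big)\,\mathrm{d}x_1\lesssim\mathcal{E}^2,
\end{equation}
since $|F|\lesssim\gamma|Z|+e^{-\gamma t}|L_\varepsilon W|$. In particular $\|\mu^{-1}\p_1Y\|\lesssim\|Z\|+\gamma^{-1}\|F\|$, and therefore
\[
\gamma\|\mu^{-1/2}Y(0)\|^2\leq\gamma\int_0^1\big(\|Y\|^2+2\|Y\|\,\|\mu^{-1}\p_1Y\|\big)\,\mathrm{d}x_1\lesssim\mathcal{E}^2 .
\]

It remains to bound $\kappa Y(0)$. Let $r_0=1$. For $i=2,3$, let $r_i=\eta_i/\tau$ where $\delta|\tau|\geq\lambda$, and $r_i=0$ elsewhere. Then $|r_2|,|r_3|\leq\delta$ and $\kappa\p_i=r_i\kappa\p_t$ for $i\neq1$. By \eqref{comm}, $\kappa\p_i(\sA_iZ)$ differs by $O(\|Z\|)$ both from $\sA_ir_i\kappa\p_tZ$ and from $r_i\sA_i\kappa\p_tZ$. Applying $\kappa$ to \eqref{Y} thus gives
\[
\p_1\kappa Y+\mathcal{M}\kappa\p_tZ=O(\|Z\|+\|F\|),\qquad \mathcal{M}=\sA_0+\frac12\sum_{i=2,3}(\sA_ir_i+r_i\sA_i).
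\]
The operator $\mathcal{M}$ is bounded, symmetric, and Lipschitz in $x_1$. We fix $\delta$ so that $\mathcal{M}\geq(2K)^{-1}$. Then $y(x_1)=\langle\mathcal{M}^{-1}\kappa Y,\kappa Y\rangle$ is comparable to $\|\kappa Y\|^2$, and
\[
y'=-2\langle\kappa^2\p_tZ,\sA Z\rangle+O\big(\|Z\|^2+\|Z\|\|F\|\big).
\]
Since $\kappa^2\p_t$ is skew and $\sA$ is symmetric, the first term equals $\langle[\kappa^2\p_t,\sA]Z,Z\rangle$. This is $O(\|Z\|^2)$ by \eqref{comm}. Hence $y(0)\leq\int_0^1(y+|y'|)\,\mathrm{d}x_1\lesssim\mathcal{E}^2$.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} estimate}
We combine the trace estimate with the boundary conditions. Boundary norms of $W$ refer to its trace on $\Sigma$.

\begin{proposition}\label{pro:L2}
Uniformly in $\varepsilon$ and $P$, every solution of \eqref{Reg} with $e^{-\gamma t}(W,\psi)\in H^1\times H^2$ satisfies
\[
\VERT(W,\psi)\VERT_0+|W_2|_{0,-1/2}\lesssim\gamma^{-1/2}\|f\|_0+|g|_{0,1/2}.
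\]
\end{proposition}

\begin{proof}
Let $\cN=\gamma^{-1/2}\|f\|_0+|g|_{0,1/2}+|\psi|_{0,3/2}$. The left-hand side contains $\gamma^{1/4}|\psi|_{0,3/2}$, so it suffices to bound it by $C\cN$. The boundary conditions give
\[
(W_1-g_2,W_2+g_1)_\Sigma=(\sB:\nabla'^2\psi,\p_t\psi)_\Sigma
=-(\sB\nabla'\psi,\p_t\nabla'\psi)_\Sigma-((\nabla'\cdot\sB)\cdot\nabla'\psi,\p_t\psi)_\Sigma .
\]
The first term on the right equals $((\frac12\p_t\sB-\gamma\sB)\nabla'\psi,\nabla'\psi)_\Sigma\leq0$. The second is at most $C|\psi|_{0,3/2}|W_2+g_1|_{0,-1/2}$. By \eqref{energy}, \eqref{omega}, and Lemma \ref{lem:trace},
\[
\gamma\|W\|_0^2\lesssim\cN^2+\cN\,|(W_1,W_2)|_{0,-1/2}\lesssim\cN^2+\cN\gamma^{1/2}\|W\|_0 .
\]
Consequently,
\begin{equation}\label{L2a}
\gamma^{1/2}\|W\|_0+|W_2|_{0,-1/2}+\big\|\omega\big(e^{-\gamma t}(W_1,W_2)|_\Sigma\big)\big\|_{L^2}\lesssim\cN.
\end{equation}
Now put $z=\omega(e^{-\gamma t}\psi)$. Multiply the boundary conditions on $\Sigma$ by $e^{-\gamma t}$ and apply $\omega$. In the condition for $W_1$, write $\sB_{ij}\p_i\p_j\psi=\p_i(\sB_{ij}\p_j\psi)-\p_i\sB_{ij}\,\p_j\psi$ and commute $\omega\p_i$ with $\sB_{ij}$ by \eqref{comm}. The errors are $O(|\psi|_{0,1})$, so \eqref{L2a} yields
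\[
\|(\p_t+\gamma)z\|_{L^2}+\|P(\sB:\nabla'^2z)\|_{L^2}\lesssim\cN.
\]
Let $\Delta'=\p_2^2+\p_3^2$. Since $Pz=z$, two integrations by parts give
\[
\int P(\sB:\nabla'^2z)\,\Delta'z\geq(2K)^{-1}\|\nabla'^2z\|_{L^2}^2-C\|\nabla'z\|_{L^2}^2 .
\]
As $\|\lambda z\|_{L^2}\leq2\cN$, we obtain $\|(\mu+\lambda^2)z\|_{L^2}\lesssim\cN$. By \eqref{omega}, this bounds the three norms of $\psi$ in $\VERT(W,\psi)\VERT_0$.
\end{proof}

\subsection{High-order estimate}
Let $\mathscr{S}$ be the class of functions that are smooth up to the boundary, vanish for $t<0$, and have all derivatives of at most polynomial growth in $t$. All weighted norms are finite on $\mathscr{S}$.

\begin{proposition}\label{pro:high}
Uniformly in $\varepsilon$ and $P$, every solution $(W,\psi)\in\mathscr{S}$ of \eqref{Reg} satisfies
\[
\VERT(W,\psi)\VERT_k+|W_2|_{k,-1/2}\lesssim\gamma^{-1/2}\|f\|_k+|g|_{k,1/2}.
\]
\end{proposition}

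\begin{proof}
Let $\cN=\gamma^{-1/2}\|f\|_k+|g|_{k,1/2}+\|W\|_k+|\psi|_{k,3/2}$. The last two terms can be absorbed for large $\gamma$, so it suffices to bound the left-hand side by $C\cN$.

Write $L_\varepsilon=E_\varepsilon\p_1+L'$ with $E_\varepsilon=E-\varepsilon\sigma'Q$. The coefficient $\sA_1-E$ of $\p_1$ in $L'$ vanishes on the boundary. By Lemma \ref{lem:calc}(a), (c), and (d), the function $G=E_\varepsilon\p_1W=f-L'W$ satisfies
\[
\|G\|_{k-1}\lesssim\gamma^{-1}\|f\|_k+\|W\|_k\leq\cN.
\]
Let $D=\sigma^j\p^\beta$ have weight at most $k$. If $\beta_1=0$, then $D$ commutes with $E_\varepsilon\p_1$. Otherwise write $\p^\beta=\p^\alpha\p_1$. Since $E_\varepsilon$ is affine in $x_1$,
\[
[D,E_\varepsilon\p_1]W=2\varepsilon\beta_1QDW-j\sigma'\sigma^{j-1}\p^\alpha\big(G-2\varepsilon\alpha_1QW\big).
\]
For $j\geq1$ the operator $\sigma^{j-1}\p^\alpha$ has weight at most $k-1$. Estimating $[D,L']$ by Lemma \ref{lem:calc}(c) and (d), we get in all cases
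\begin{equation}\label{LDW}
\gamma^{-1/2}\|L_\varepsilon DW\|_0\lesssim\cN.
\end{equation}

\emph{Case $\beta_1=0$.} The pair $(DW,D\psi)$ solves \eqref{Reg} with boundary data $Dg_1$ and $Dg_2+P([D,\sB]:\nabla'^2\psi)$. Proposition \ref{pro:L2}, Lemma \ref{lem:calc}(d), and \eqref{LDW} give
\[
\VERT(DW,D\psi)\VERT_0+|DW_2|_{0,-1/2}\lesssim\cN.
\]
This accounts for all the boundary norms.

\emph{Case $j\geq1$.} Here $DW$ vanishes on the boundary, so \eqref{energy} and \eqref{LDW} give $\gamma^{1/2}\|DW\|_0\lesssim\cN$.

\emph{Case $j=0$ and $\beta_1\geq1$.} Now $DW_2$ and $DW_1$ are the first two components of $\p^\alpha G$, and $\p^\alpha$ has weight at most $k-2$. Since $k$ is odd, $s=k-1-2\alpha_1\geq2$. Apply Lemma \ref{lem:calc}(b) with this $s$ to $\p_1^{\alpha_1}G$. It bounds the weighted $L^2$ norms of $\p^\alpha G$ on $\Sigma$ and $\Sigma^+$ by $C\|G\|_{k-1}\lesssim\cN$. So \eqref{energy} and \eqref{LDW} again give $\gamma^{1/2}\|DW\|_0\lesssim\cN$.
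\end{proof}

\subsection{Existence for the regularization}
We use the following classical result. See \cite{LP60,R85} for existence and uniqueness, and \cite{RM74} for smoothness.

\begin{theorem}\label{thm:RM}
Consider a linear symmetric hyperbolic system with $C^\infty$ coefficients on $\R\times\overline{\Omega^+}$ whose outward boundary matrix is invertible. On each boundary component, require the solution to lie in a fixed subspace that is maximal nonnegative for this matrix. Then for every $C^\infty$ source vanishing for $t<0$ there is a unique $C^\infty$ solution vanishing for $t<0$.
\end{theorem}

\begin{lemma}\label{lem:exist}
Suppose that the coefficients are smooth, and that $L=\p_t+E\p_1$ and $\sB=I_2$ for large $|t|$. If $\varepsilon>0$, $P=P_n$, and $f,g\in\mathscr{S}$, then \eqref{Reg} has a solution in $\mathscr{S}$.
\end{lemma}

\begin{proof}
First, for any $P$, a smooth solution with data in $\mathscr{S}$ that vanishes for $t<0$ belongs to $\mathscr{S}$. To see this, subtract $(1-x_1)(g_2,-g_1,0,\dots,0)$ from $W$, so that $g=0$. For large $t$,
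\[
\frac{\mathrm{d}}{\mathrm{d}t}\Big(\int_{\Omega^+}(W_1^2+W_2^2)+\int_\Sigma|\nabla'\psi|^2\Big)=2\int_{\Omega^+}(f_1W_1+f_2W_2),
\]
and the same holds for all derivatives in $(t,x')$. These therefore grow polynomially. The equations then give the same for the normal derivatives of $(W_1,W_2)$ and for $\psi$. The other components solve $\p_tW_l+\varepsilon(2x_1-1)\p_1W_l=f_l$. The backward characteristic flow of this equation is an affine contraction of $[0,1]$, so they also belong to $\mathscr{S}$.

The matrices $\mp E+\varepsilon Q$ are invertible and have one negative eigenvalue. The hyperplanes $\{W_1=0\}$ and $\{W_2=0\}$ are thus maximal nonnegative for them. Starting from $\psi^0=0$, Theorem \ref{thm:RM} (after subtracting a lift of the boundary data) and the first paragraph with $P=0$ let us define $W^l,\psi^{l+1}\in\mathscr{S}$ by
\[
L_\varepsilon W^l=f,\quad W_1^l|_\Sigma=P_n(\sB:\nabla'^2\psi^l)+g_2,\quad W_2^l|_{\Sigma^+}=0,\quad \p_t\psi^{l+1}=P_n(W_2^l|_\Sigma+g_1).
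\]
Apply Proposition \ref{pro:high} to $W^{l+1}-W^l$, with $P=0$ and with any odd $s\geq9$ in place of $k$. Since $\lambda$ is bounded on the range of $P_n$, we get for large $\gamma$
\[
\|W^{l+1}-W^l\|_s+\gamma|\psi^{l+2}-\psi^{l+1}|_{s,0}\leq C_{n,s}|\psi^{l+1}-\psi^l|_{s,0},
\]
with $C_{n,s}$ independent of $l$ and $\gamma$. For each $s$ take $\gamma>2C_{n,s}$. The sequence then converges with all derivatives on bounded time intervals, and its limit is a smooth solution of \eqref{Reg}. By the first paragraph it lies in $\mathscr{S}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
Part (i) is Proposition \ref{pro:L2}. For (ii), use Lemma \ref{lem:calc}(f) to approximate the coefficients, in the norms of \eqref{adm}, by coefficients as in Lemma \ref{lem:exist} that satisfy \eqref{adm} with $2K$. Likewise, after a small translation in time, approximate $f$ and $g$ in their weighted norms by smooth functions with compact support in $t>0$. Let $(W^n,\psi^n)\in\mathscr{S}$ solve \eqref{Reg} for the $n$th approximation, with $\varepsilon=1/n$ and $P=P_n$. Proposition \ref{pro:high} bounds $\VERT(W^n,\psi^n)\VERT_k$ uniformly. The coefficients converge uniformly and $P_n\to\mathrm{Id}$ strongly, so any weak limit point solves \eqref{LP}. It vanishes for $t<0$ and satisfies \eqref{est}. \qed

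\section{Nonlinear Analysis}\label{sec:nonlinear}

We now assume the hypotheses of Theorem \ref{thm:main}, and let $k$ be the odd number in $\{m-4,m-3\}$. We extend $\bm{j}_{\rm c}$ to negative times by a reflection of high order, which preserves \eqref{j}.

\subsection{The vacuum field}
All we need about the vacuum is that its magnetic pressure is a Lipschitz operator of order one in $\varphi$.

\begin{lemma}\label{lem:vac}
Let $5\leq s\leq m$ be an integer and let $\cI\subset(-\infty,T_0)$ be a bounded interval. Let $\varphi$ and $\tilde\varphi$ range over a bounded subset of $H^{s,3/2}(\cI\times\T^2)$ on which $\p_1\Phi$ has a positive lower bound. Then for each $t\in\cI$, problem \eqref{NPc} has a unique solution $h[\varphi](t)\in H^1(\Omega^-)$, and $h[\varphi],\nabla h[\varphi]\in H^{s-1}(\cI\times\Omega^-)$. The function $\cV(\varphi)=\frac12|h[\varphi]|^2\big|_\Sigma$ lies in $H^{s,1/2}(\cI\times\T^2)$, and
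\begin{align}
\|\cV(\varphi)-\cV(\tilde\varphi)\|_{H^{s,1/2}(\cI\times\T^2)}&\lesssim\|\varphi-\tilde\varphi\|_{H^{s,3/2}(\cI\times\T^2)},\label{vac1}\\
\|(\cV(\varphi)-\cV(\tilde\varphi))(t)\|_{H^{1/2}(\T^2)}&\lesssim\|(\varphi-\tilde\varphi)(t)\|_{H^{3/2}(\T^2)}\qquad(t\in\cI).\label{vac2}
\end{align}
\end{lemma}

\begin{proof}
Let $Y^l$ be the space of functions $u$ with $u,\nabla u\in H^l(\cI\times\Omega^-)$. For $r\geq3$, the space $Y^r$ is stable under smooth compositions and multiplies $Y^l$ for $0\leq l\leq r$, because $H^r$ has these properties in dimension four. Also $Y^4\subset W^{1,\infty}$, and the trace on $\Sigma$ maps $Y^l$ to $H^{l,1/2}$.

The trace of $h$ on the interface does not depend on how the vacuum region is flattened in the $x_1$ direction. We use
\[
X(t,x)=\big(x_1+\chi(x_1)e^{\epsilon x_1\lambda}\varphi,\ x'\big),\qquad x\in\Omega^-.
\]
We have $|\p_1X_1-\p_1\Phi|\lesssim\epsilon\|\varphi(t)\|_{H^3}$, so $\p_1X_1$ has a positive lower bound for a small fixed $\epsilon>0$. Since $\int_{-1}^0e^{2\epsilon x_1\lambda}\,\mathrm{d}x_1\lesssim\lambda^{-1}$, the affine map $\varphi\mapsto\nabla X$ is Lipschitz from $H^{s,3/2}$ to $Y^s$. At each time it is Lipschitz from $H^{3/2}(\T^2)$ to $H^1(\Omega^-)$.

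By \eqref{j}, the field $\mathfrak{h}=(0,-j_3,j_2)$ is curl free, and $\mathfrak{h}\times\mathbf{e}_1=\bm{j}_{\rm c}$. For the physical field $h$, the curl equation and the condition on $\Sigma^-$ thus say that
\begin{equation}\label{pot}
(\nabla X)^{\mathsf T}(h\circ X)=\mathfrak{h}+\nabla\xi,\qquad \xi|_{\Sigma^-}=0.
\end{equation}
The potential $\xi$ is found by integrating the first component from $x_1=-1$. With $\mathsf{G}=\p_1X_1\,(\nabla X)^{-1}(\nabla X)^{-\mathsf T}>0$ and $F=\mathsf{G}\mathfrak{h}$, the remaining conditions are
\begin{equation}\label{ell}
\nabla\cdot(\mathsf{G}\nabla\xi+F)=0\ \text{ in }\Omega^-,\qquad (\mathsf{G}\nabla\xi+F)_1=0\ \text{ on }\Sigma,\qquad \xi=0\ \text{ on }\Sigma^-.
\end{equation}
For any $F$, this problem is uniquely solvable by the Lax--Milgram lemma. As $\mathsf{G}$ is Lipschitz, the standard $H^2$ estimate gives $\|\nabla\xi(t)\|_{H^1}\lesssim\|F(t)\|_{H^1}$. We claim that
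\begin{equation}\label{ell2}
\|\nabla\xi\|_{Y^l}\lesssim\|F\|_{Y^l}\qquad(0\leq l\leq s).
\end{equation}
The case $l=0$ is the $H^2$ estimate. Assume the claim for $l-1$. For $i\neq1$, difference quotients show that $\p_i\xi$ solves \eqref{ell} with $\p_iF+\p_i\mathsf{G}\,\nabla\xi\in Y^{l-1}$ in place of $F$. This bounds $\p_i\nabla\xi$ in $Y^{l-1}$. The equation then bounds $\p_1^2\xi$ in $Y^{l-1}$, which proves \eqref{ell2}.

By \eqref{pot} and \eqref{ell2}, $h\circ X$ is bounded in $Y^s$. The difference $\xi-\tilde\xi$ solves \eqref{ell} with $F=(\mathsf{G}-\tilde{\mathsf{G}})(\mathfrak{h}+\nabla\tilde\xi)$. Apply \eqref{ell2} with $l=s$, or the $H^2$ estimate at a fixed time, and take traces. This gives \eqref{vac1} and \eqref{vac2}. Finally, the choice $\epsilon=0$ gives the coordinates of \eqref{NPc}. In that case $\nabla X\in Y^{s-1}$, and the same argument shows that $h[\varphi]\in Y^{s-1}$.
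\end{proof}

\subsection{Approximate solution}
We first record how the constraint $b=0$ propagates. Let $(U,\varphi)$ be any sufficiently regular pair with $w=0$ on $\p\Omega^+$. There $\p_1\Phi=1$ and $\dt=\p_t+v'\cdot\nabla'$, where $v'=(v_2,v_3)$. By \eqref{L}, the $H$-components of $\cL(U,\varphi)U$ on $\p\Omega^+$ are
\[
(\cL(U,\varphi)U)_H=\dt H-(H'\cdot\nabla')v-b\,\p_1v-\frac{\rho_p}{\rho}H\,\dt p .
\]
Applying $H'\cdot\nabla'$ to $w=0$ gives $N\cdot(H'\cdot\nabla')v=-H\cdot\dt N$. Therefore
\begin{equation}\label{b}
N\cdot(\cL(U,\varphi)U)_H=\dt b-\Big(N\cdot\p_1v+\frac{\rho_p}{\rho}\,\dt p\Big)b\qquad\text{on }\p\Omega^+.
\end{equation}

\begin{lemma}\label{lem:app}
There are an interval $\cI=(-2T_*,2T_*)$, with $0<2T_*\leq T_0$, and a pair $(U^a,\varphi^a)\in H^m(\cI\times\Omega^+)\times H^{m+1}(\cI\times\T^2)$ equal to $(U_0,\varphi_0)$ at $t=0$, with the following properties. The values of $U^a$ lie in a compact subset of $\mathcal{O}$, $\inf\p_1\Phi^a>0$, and $w^a=b^a=0$ on $\cI\times\p\Omega^+$. Moreover,
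\begin{align*}
f^a&:=-\mathbf{1}_{t>0}\,\cL(U^a,\varphi^a)U^a\in H^{k+1}(\cI\times\Omega^+),\\
g^a&:=\mathbf{1}_{t>0}\big(B(\nabla'\varphi^a):\nabla'^2\varphi^a+\cV(\varphi^a)-q^a|_\Sigma\big)\in H^{k+1}(\cI\times\T^2).
\end{align*}
\end{lemma}

\begin{proof}
In space dimension at most three, $H^{m-i}\cdot H^{m-j}\subset H^{m-i-j}$ for $i+j\leq m$. By induction on $\ell$, the recursion that defines $U_{(\ell)}$ and $\varphi_{(\ell)}$ therefore gives $U_{(\ell)},\varphi_{(\ell)}\in H^{m+1-\ell}$ for $\ell\leq m$. The inverse trace theorem provides $(U,\varphi^a)\in H^{m+1}\times H^{m+1}$ with these time derivatives at $t=0$. Call a function \emph{$r$-flat} if its time derivatives of order at most $r$ vanish at $t=0$.

The traces of $w$ are $(m-1)$-flat, on $\Sigma$ by the recursion and on $\Sigma^+$ by compatibility. Subtract $(1-x_1)w|_\Sigma+x_1w|_{\Sigma^+}\in H^m$ from $v_1$. Then $w=0$ on $\p\Omega^+$, and $\cL(U,\varphi^a)U$ is $(m-2)$-flat. Since $b=0$ on $\p\Omega^+$ initially, differentiating \eqref{b} in time shows inductively that the traces of $b$ are $(m-2)$-flat. Subtract $(1-x_1)b|_\Sigma+x_1b|_{\Sigma^+}\in H^m$ from $H_1$, and call the result $U^a$. Now $w^a=b^a=0$ on the boundary, and $\cL(U^a,\varphi^a)U^a\in H^{m-1}$ is $(m-3)$-flat. The pointwise conditions hold for small $T_*$.

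Apply Lemma \ref{lem:vac} with $s=m-1$. For $\ell\leq m-3$, the field $\p_t^\ell h[\varphi^a]|_{t=0}$ solves the same div-curl problem as $h_{(\ell)}$, so the two agree. By compatibility, the bracket in $g^a$, which lies in $H^{m-1}$, is $(m-3)$-flat. Both residuals therefore remain in $H^{m-2}\subset H^{k+1}$ after multiplication by $\mathbf{1}_{t>0}$.
\end{proof}

\subsection{Picard iteration}
Let $0<T\leq\min\{1,T_*/2\}$ and $\gamma=1/T$. In this subsection, constants are independent of $T$. Put
\[
[(V,\psi)]_s=\|V\|_{H^s_*}+\|\psi\|_{H^{s+1,0}}+\|\psi\|_{H^{s+1/2,1}}+T^{-1/4}\|\psi\|_{H^{s,3/2}}.
\]
By Lemma \ref{lem:calc}(a),
\begin{equation}\label{cut}
[\theta(t/T)(V,\psi)]_s\lesssim\VERT(V,\psi)\VERT_s .
\end{equation}
Let $\mathcal{K}$ be the set of pairs that vanish for $t\notin[0,2T]$ and satisfy $[\,\cdot\,]_k\leq1$. By weak compactness, $\mathcal{K}$ is complete for the metric given by $[\,\cdot\,]_{k-2}$.

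Given $(\mathring V,\mathring\psi)\in\mathcal{K}$, let $(\mathring U,\mathring\varphi)=(U^a+\mathring V,\varphi^a+\mathring\psi)$, and mark with a ring the quantities computed from this state. We have $|\mathring V|+|\mathring\psi|\lesssim T$, because their time derivatives are bounded. So for small $T$ and $t\in\cI$, the values of $\mathring U$ stay in a fixed compact subset of $\mathcal{O}$, and $\p_1\mathring\Phi$ has a fixed positive lower bound. With $\theta_*=\theta(t/T_*)$, define the coefficients
\begin{equation}\label{coef}
\begin{aligned}
&\sA_0=\theta_*\p_1\mathring\Phi\,A_0(\mathring U)+(1-\theta_*)I_8,\qquad \sA_i=\theta_*\p_1\mathring\Phi\,A_i(\mathring U)\ \ (i=2,3),\qquad \sA_4=0,\\
&\sA_1=E(\sN)+\Pi_TR,\qquad R=\theta_*\big(\mathring wA_0(\mathring U)+\mathring bM\big),\\
&\sN=(1,-\theta_*\nabla'\mathring\Phi),\qquad \sB=\theta_*B(\nabla'\mathring\varphi)+(1-\theta_*)I_2,
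\end{aligned}
\end{equation}
and the sources
\begin{equation}\label{src}
\begin{aligned}
f&=\theta_*f^a+\big(\cL(U^a,\varphi^a)-\cL(\mathring U,\mathring\varphi)\big)U^a,\qquad g_1=-(v^a)'\cdot\nabla'\mathring\psi,\\
g_2&=\theta_*g^a+\big(B(\nabla'\mathring\varphi)-B(\nabla'\varphi^a)\big):\nabla'^2\varphi^a+\cV(\mathring\varphi)-\cV(\varphi^a).
\end{aligned}
\end{equation}
Apart from the cutoff $\theta_*$ and the operator $\Pi_T$, problem \eqref{LP} is now \eqref{NPa}--\eqref{NPb} for $(U^a+V,\varphi^a+\psi)$ with frozen coefficients. The operator $\Pi_T$ is needed because the iterates do not satisfy $w=b=0$ on the boundary.

The definition of $\mathcal{K}$ bounds $\p_t\mathring\varphi$ in $H^k$ and $\nabla'\mathring\varphi$ in $H^{k+1/2}$. By Lemma \ref{lem:calc}(c) and (e) and the usual composition estimate in $H^{k+1/2}$, conditions \eqref{adm} hold with a constant $K$ independent of $T$ and of $(\mathring V,\mathring\psi)$. The sources vanish for $t<0$. Lemma \ref{lem:calc}(c) and \eqref{vac1} give
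\begin{equation}\label{srcest}
\|f\|_k\lesssim1,\qquad |(g_1,g_2-\theta_*g^a)|_{k,1/2}\lesssim\|\mathring\psi\|_{H^{k,3/2}}\leq T^{1/4}.
\end{equation}
For small $T$, Theorem \ref{thm:linear} provides the solution $(V,\psi)$ of \eqref{LP}. We set
\[
\Gamma(\mathring V,\mathring\psi)=\theta(t/T)(V,\psi).
\]

\begin{proposition}\label{pro:contr}
For small $T$, the map $\Gamma$ is a contraction of $\mathcal{K}$ into itself.
\end{proposition}

\begin{proof}
By \eqref{est} and \eqref{srcest},
\begin{equation}\label{ball}
\VERT(V,\psi)\VERT_k\lesssim T^{1/2}+T^{1/4}+|\theta_*g^a|_{k,1/2}.
\end{equation}
The function $\theta_*g^a\in H^{k+1}$ is fixed and vanishes for $t<0$, so the right-hand side tends to $0$ with $T$. By \eqref{cut}, $\Gamma(\mathcal{K})\subset\mathcal{K}$ for small $T$.

Take two elements of $\mathcal{K}$ at distance $d$, and mark with a tilde the coefficients, sources, and solution that belong to the second. Lemma \ref{lem:calc}(c) and (e) and \eqref{vac1} give
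\[
\|\sA_i-\tilde\sA_i\|_{H^{k-2}_*}+\|f-\tilde f\|_{k-2}\lesssim d,\qquad
\|(\sN-\tilde\sN,\sB-\tilde\sB)\|_{H^{k-2,1/2}}+|g-\tilde g|_{k-2,1/2}\lesssim T^{1/4}d.
\]
The pair $(V-\tilde V,\psi-\tilde\psi)$ solves \eqref{LP} with the sources
\[
f-\tilde f-\sum_{i=0}^3(\sA_i-\tilde\sA_i)\p_i\tilde V,\quad
g_1-\tilde g_1+(\sN'-\tilde\sN')\cdot(\tilde V_3,\tilde V_4),\quad
g_2-\tilde g_2+(\sB-\tilde\sB):\nabla'^2\tilde\psi .
\]
By \eqref{ball} and Lemma \ref{lem:calc}(b), the norms $\|\p_i\tilde V\|_{k-2}$, $|\tilde V|_{k-2,1/2}$, and $|\nabla'^2\tilde\psi|_{k-2,1/2}$ are bounded. Theorem \ref{thm:linear}, with the odd number $k-2$ in place of $k$, now gives
\[
\VERT(V-\tilde V,\psi-\tilde\psi)\VERT_{k-2}\lesssim(T^{1/2}+T^{1/4})\,d .
\]
We conclude by \eqref{cut}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $T$ as in Proposition \ref{pro:contr}.

\medskip
\noindent\emph{Existence.}
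Let $(\mathring V,\mathring\psi)$ be the fixed point of $\Gamma$, and put $(U,\varphi)=(\mathring U,\mathring\varphi)$ and $h=h[\varphi]$. For $t\leq T$ the fixed point coincides with the solution $(V,\psi)$ of \eqref{LP}. By \eqref{coef}, \eqref{src}, and $w^a|_{\p\Omega^+}=0$, the boundary conditions in \eqref{LP} become $w|_{\p\Omega^+}=0$ and \eqref{NPb} for $0<t<T$. The interior equation becomes
\begin{equation}\label{fix}
\cL(U,\varphi)U=(R-\Pi_TR)\,\p_1V\qquad\text{for }0<t<T.
\end{equation}
On $\p\Omega^+$ the right-hand side equals $bM\p_1V$. So \eqref{b} is a homogeneous linear transport equation for $b|_{\p\Omega^+}$, with $C^1$ coefficients and zero initial value. Hence $b=0$ on $[0,T]\times\p\Omega^+$. For $t<0$ we have $(U,\varphi)=(U^a,\varphi^a)$, so $R$ vanishes on all of $(-\infty,T)\times\p\Omega^+$. By Lemma \ref{lem:calc}(e), the right-hand side of \eqref{fix} is zero.

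Thus $(U,h,\varphi)$ solves \eqref{NP} on $[0,T]$. We have $U\in H^k_*\subset H^{\lfloor k/2\rfloor}$ and $\varphi\in H^{k+1}\cap H^{k,3/2}$, and Lemma \ref{lem:vac} gives $h\in H^{k-1}$. Since $k\geq m-4$, this implies the stated regularity.

\medskip
\noindent\emph{Uniqueness.}
Let $(\tilde U,\tilde h,\tilde\varphi)$ be any solution on $[0,T]$ in the class of the theorem. Then $\tilde U\in H^5\subset C^2$ and $\tilde\varphi\in H^{11}$, and $\tilde h=h[\tilde\varphi]$ by Lemma \ref{lem:vac}. Now let $(V,\psi)=(\tilde U-U,\tilde\varphi-\varphi)$, extended by zero to $t<0$. Since $V$, $\psi$, and $\p_t\psi$ vanish at $t=0$, this pair lies in $H^1\times H^2$. For $t<T$ it solves \eqref{LP}, with the coefficients \eqref{coef} of the fixed point and the sources
\begin{gather*}
f=\big(\cL(U,\varphi)-\cL(\tilde U,\tilde\varphi)\big)\tilde U,\qquad g_1=-\tilde v'\cdot\nabla'\psi,\\
g_2=\big(B(\nabla'\tilde\varphi)-B(\nabla'\varphi)\big):\nabla'^2\tilde\varphi+\cV(\tilde\varphi)-\cV(\varphi).
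\end{gather*}
The mean value formula and \eqref{vac2} give
\[
|f|\lesssim|V|+|\psi|+|\p_t\psi|+|\nabla'\psi|,\qquad \|g(t)\|_{H^{1/2}}\lesssim\|\psi(t)\|_{H^{3/2}}.
\]
Fix $T'<T$ and a smooth function $\vartheta(t)$ that equals $1$ for $t\leq T'$ and $0$ for $t\geq(T+T')/2$. The pair $\vartheta(V,\psi)$ solves \eqref{LP} for all $t\in\R$, with sources $\vartheta f+\vartheta'\sA_0V$ and $\vartheta g+(\vartheta'\psi,0)$. Theorem \ref{thm:linear}(i), now with an arbitrary $\gamma\geq\gamma_0$, yields
\[
\VERT\vartheta(V,\psi)\VERT_0\leq C\gamma^{-1/4}\VERT\vartheta(V,\psi)\VERT_0+Ce^{-\gamma T'}.
\]
For large $\gamma$ we absorb the first term on the right. It follows that the $L^2$ norms of $V$ and $\psi$ over $0<t<T'$ are $O(\gamma^{-1/4})$. Letting $\gamma\to\infty$ and then $T'\to T$, we obtain $(\tilde U,\tilde\varphi)=(U,\varphi)$, and hence $\tilde h=h$. \qed

\end{document}
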